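\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm,paper=a4paper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\nb}{\mathbf n}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Jb}{\mathbf J}
\newcommand{\ab}{\mathbf a}
\newcommand{\eb}{\mathbf e}
\newcommand{\fb}{\mathbf f}
\newcommand{\mb}{\mathbf m}
\newcommand{\vb}{\mathbf v}
\newcommand{\zb}{\mathbf z}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Ct}{\mathcal C(\tau)}
\newcommand{\gse}{\mathrm{E^{g.st}}}
\newcommand{\gseg}{\mathrm{E^{g.st}_{glob}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
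\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Surface Smectic States down to the Critical Twist Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Landau-de\,Gennes model, a chiral liquid crystal can be smectic along the wall of its container and cholesteric elsewhere. Fournais, Kachmar and Pan computed the energy and the distribution of such states for elastic constants $K_i\gg\kappa^3|\ln\kappa|^2$, with a Dirichlet condition on the director. We reach elastic constants of order $\kappa^2$, down to the sharp threshold $K_2\tau^2=\kappa^2/2$. At this scale the limit is governed by a new boundary energy, which includes the deformation of the director. For $K_i\gg\kappa^2$ we obtain the known boundary energy, and we remove the Dirichlet condition under a bound on the saddle-splay constant that is optimal for comparable $K_i$.
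\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model}

This paper concerns the range of elastic constants in which minimizers of the Landau-de\,Gennes functional \cite{deGe} are surface smectic states.

The sample is a bounded connected open set $\Omega\subset\R^3$ with $C^2$ boundary. A configuration consists of an order parameter $\psi:\Omega\to\C$, which is non-zero in the smectic phase, and a director field $\nb:\Omega\to\mathbb S^2$. We write $\nabla_{\Ab}=\nabla-i\Ab$ and $\fb=\curl\nb+\tau\nb$. The energy is
\begin{equation}\label{eq:E}
\mathcal E(\psi,\nb)=\mathcal G(\psi,\nb)+\mathcal F_N^+(\nb)+(K_2+K_4)\,\mathcal S(\nb),
\end{equation}
where
\begin{align*}
\mathcal G(\psi,\nb)&=\int_\Omega\Big\{|\nabla_{q\nb}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big\}\,dx,\\
\mathcal F_N^+(\nb)&=\int_\Omega w\,dx,\qquad w=K_1|\Div\nb|^2+K_2|\nb\cdot\fb|^2+K_3|\nb\times\fb|^2,\\
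\mathcal S(\nb)&=\int_\Omega\big\{\tr(D\nb)^2-|\Div\nb|^2\big\}\,dx=\|D\nb\|_2^2-\|\Div\nb\|_2^2-\|\curl\nb\|_2^2 .
\end{align*}
Here $q>0$ is the wave number of the layers, $\tau>0$ is the chirality, and $\kappa>0$ measures the distance to the critical temperature. The splay, twist and bend constants $K_1,K_2,K_3$ are positive, and $K_2+K_4$ is the saddle-splay constant.

By \cite{BCLP}, the unit vector fields with $\Div\nb=0$ and $\fb=0$ are exactly the helices
\[
\Ct=\{QN_\tau(Q^t\,\cdot):Q\in SO(3)\},\qquad N_\tau(x)=(\cos\tau x_3,\sin\tau x_3,0).
\]
For such a director, $\mathcal G$ is a Ginzburg-Landau energy with a magnetic field of strength $q\tau$. This suggested a counterpart of surface superconductivity \cite{P2}. Almog \cite{A} and Helffer-Pan \cite{HP08} proved decay of $\psi$ away from a part of the boundary, in the reduced model that corresponds to infinite elastic constants. Raymond \cite{R} estimated the error made in this reduction, under the boundary condition recalled below.

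The closest result to ours, and the strongest one known to us, is due to Fournais, Kachmar and Pan \cite[Theorems~1.4 and~1.6]{FKP}. They found the leading term of the energy and the limit of $\kappa|\psi|^4dx$ as $\kappa\to\infty$. They assume a Dirichlet condition on $\nb$, that $q\tau=b\kappa^2$ with $b>1$, and that $K_1,K_2,K_3$ are comparable and satisfy
\begin{equation}\label{eq:old}
K_i\gg\kappa^3|\ln\kappa|^2 .
\end{equation}
We show that the right scale in \eqref{eq:old} is $\kappa^2$, and we determine what happens at that scale.

\subsection{Ground state energies and assumptions}

The Dirichlet class of \cite{R,FKP} is
\[
\mathcal A=\{\nb\in H^1(\Omega;\mathbb S^2):\ \nb=\nb^\partial\text{ on }\partial\Omega\text{ for some }\nb^\partial\in\Ct\}.
\]
The null Lagrangian $\mathcal S$ vanishes on $\mathcal A$. We study
\[
\gse=\inf_{H^1(\Omega;\C)\times\mathcal A}\mathcal E\qquad\text{and}\qquad
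\gseg=\inf_{H^1(\Omega;\C)\times H^1(\Omega;\mathbb S^2)}\mathcal E .
\]
All limits are taken along a sequence of parameters whose index is omitted.

\begin{assumption}\label{ass:1}
The numbers $\tau,b>0$ are fixed, $\kappa\to\infty$ and $q\tau=b\kappa^2$. The elastic constants are in one of two regimes.
\begin{enumerate}
\item \emph{Finite regime:} $\tau^2K_i/\kappa^2\to k_i\in(0,\infty)$ for $i=1,2,3$. We set $k=(k_1,k_2,k_3)$.
\item \emph{Rigid regime:} $K_2/\kappa^2\to\infty$, $K_3/\kappa^2\to\infty$ and $K_1/\kappa\to\infty$. We set $k=k_2=\infty$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:2}
$b\geq1$ and $k_2>\frac12$.
\end{assumption}

A sequence $(\psi,\nb)$ of admissible configurations is called an \emph{asymptotic minimizer} if its energy exceeds the infimum by $o(\kappa)$ and $\psi$ minimizes $\mathcal G(\cdot,\nb)$. Such sequences exist whenever the infimum is finite, and every sequence of minimizers is one.

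\subsection{The boundary energy}

Let $\bb=1/b$, $\R^3_+=\{y_1>0\}$ and $\Sigma_\ell=(-\ell,\ell)^2$. For $\eb\in\mathbb S^2$ put $\Ab_\eb(y)=\frac12\,y\times\eb$, so that $\curl\Ab_\eb=-\eb$. Let $\mathcal X_\ell(\eb)$ be the set of pairs
\[
(u,\ab)\in H^1(\R^3_+;\C)\times H^1_0(\R^3_+;\R^3),\qquad \ab\cdot\eb=0,
\]
which vanish outside a compact subset of $[0,\infty)\times\Sigma_\ell$. The field $\ab$ describes a small tilt of the director away from $\eb$. Define
\begin{align*}
W(\ab)&=k_1|\Div\ab|^2+k_2|\eb\cdot\curl\ab|^2+k_3|\eb\times\curl\ab|^2,\\
\mathcal G_{k,\eb}(u,\ab)&=\int_{\R^3_+}\Big\{|\nabla_{\Ab_\eb+\ab}u|^2-\bb|u|^2+\frac\bb2|u|^4+\bb\,W(\ab)\Big\}\,dy .
\end{align*}
If $k=\infty$, we allow only $\ab=0$ and set $W=0$. By Lemma~\ref{lem:cell}, under Assumption~\ref{ass:2} the limit
\begin{equation}\label{eq:Ek}
E_k(\bb,\nu)=\lim_{\ell\to\infty}\frac1{(2\ell)^2}\inf_{\mathcal X_\ell(\eb)}\mathcal G_{k,\eb}
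\end{equation}
exists, is finite, and depends on $\eb$ only through the angle $\nu\in[0,\pi/2]$ between $\eb$ and $\partial\R^3_+$.

The function $E_\infty$ is the energy $E$ of Fournais-Kachmar-Persson \cite{FKP3D}, which is used in \cite{FKP} and studied further in \cite{FMP}. It is continuous, and $E_\infty(\bb,\nu)<0$ if and only if $\zeta(\nu)<\bb$; see \cite[Remark~3.3]{FKP}. Here $\zeta(\nu)$ is the bottom of the Neumann spectrum of $-\nabla_{\Ab_\eb}^2$ in $\R^3_+$. It increases from $\zeta(0)=\Theta_0\approx0.59$ to $\zeta(\pi/2)=1$.

For $\nb_0\in\Ct$ and $x\in\partial\Omega$, let $\nu(x;\nb_0)$ be the angle between $\nb_0(x)$ and the tangent plane at $x$. Set
\[
\tilde E_k(\nb_0)=\int_{\partial\Omega}E_k\big(\bb,\nu(x;\nb_0)\big)\,ds(x),\qquad
\mathfrak e_k=\inf_{\Ct}\tilde E_k,
\]
and let $\mathcal M_k$ be the set of minimizers of $\tilde E_k$. Finally, the function $s\mapsto E_{sk}(\bb,\nu)$ is concave and non-decreasing. We denote its right and left derivatives at $s=1$ by $\Lambda_k^+(\nu)$ and $\Lambda_k^-(\nu)$. Both vanish if $k=\infty$.

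\subsection{Concentration of the order parameter}

\begin{theorem}\label{thm:en}
Under Assumptions~\ref{ass:1} and~\ref{ass:2},
\[
\gse=\sqrt b\,\kappa\,\mathfrak e_k+o(\kappa).
\]
\end{theorem}

\begin{theorem}\label{thm:op}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, let $(\psi,\nb)$ be an asymptotic minimizer for $\gse$. There exist a subsequence, a helix $\nb_0\in\mathcal M_k$ and a bounded measurable function $\Lambda$ with
\begin{equation}\label{eq:Lambda}
0\leq\Lambda_k^+\big(\nu(x;\nb_0)\big)\leq\Lambda(x)\leq\Lambda_k^-\big(\nu(x;\nb_0)\big)\quad\text{a.e. on }\partial\Omega,
\end{equation}
such that the following holds.
\begin{enumerate}
\item $\nb\to\nb_0$ in $H^1(\Omega)$.
\item Let $\widetilde D\subset\R^3$ be an open set such that $\partial\widetilde D\cap\partial\Omega$ has zero area. Put $D=\widetilde D\cap\Omega$ and $\Gamma=\widetilde D\cap\partial\Omega$. Then
\begin{align}
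\frac1\kappa\int_Dw\,dx&\to\sqrt b\int_\Gamma\Lambda\,ds,\label{eq:locF}\\
\kappa\int_D|\psi|^4\,dx&\to2\sqrt b\int_\Gamma\Big\{\Lambda(x)-E_k\big(\bb,\nu(x;\nb_0)\big)\Big\}\,ds.\label{eq:L4}
\end{align}
\item If $b>1$, then for the same sets
\[
\frac1\kappa\int_D\Big\{|\nabla_{q\nb}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big\}dx\to\sqrt b\int_\Gamma\Big\{E_k\big(\bb,\nu(x;\nb_0)\big)-\Lambda(x)\Big\}\,ds.
\]
\end{enumerate}
\end{theorem}

\begin{remark}~
\begin{itemize}
\item[(i)] In the rigid regime $\Lambda=0$. We then get all the conclusions of \cite[Theorems~1.4 and~1.6]{FKP}, with \eqref{eq:old} replaced by $K_2,K_3\gg\kappa^2$ and $K_1\gg\kappa$. The constants need not be comparable.
\item[(ii)] We have $\Lambda-E_k\geq-E_\infty$, so the density in \eqref{eq:L4} is positive a.e.\ on $\{\zeta(\nu(x;\nb_0))<1/b\}$. If $1\leq b<1/\Theta_0$, then $\mathfrak e_k\leq\mathfrak e_\infty<0$, as one sees by taking a helix tangent to $\partial\Omega$ at some point. For these $b$, surface smectic states therefore exist whenever $k_2>\frac12$.
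\item[(iii)] The concave function $s\mapsto\mathfrak e_{sk}$ is differentiable off a countable set. Suppose that it is differentiable at $s=1$. Since $\tilde E_{sk}(\nb_0)\geq\mathfrak e_{sk}$ with equality at $s=1$, we get $\int_{\partial\Omega}\Lambda_k^+\geq\int_{\partial\Omega}\Lambda_k^-$. Thus, for all but countably many $k$ on each ray, \eqref{eq:Lambda} says that $\Lambda=\partial_sE_{sk}|_{s=1}$ a.e.
\end{itemize}
\end{remark}

\subsection{Removing the Dirichlet condition}

For the problem without boundary condition, \cite[Theorem~1.3]{FKP} gives the convergence of the director to some helix when $K_2+K_4$ is of order $\kappa^2$. We determine the energy and the distribution of $\psi$ as well.

\begin{theorem}\label{thm:glob}
Suppose that Assumption~\ref{ass:1} holds in the rigid regime, that $b\geq1$, and that
\begin{equation}\label{eq:K24}
0\leq K_2+K_4=o\Big(\sqrt{\kappa\min(K_1,K_2,K_3)}\Big).
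\end{equation}
Then $\gseg=\sqrt b\,\kappa\,\mathfrak e_\infty+o(\kappa)$. Asymptotic minimizers for $\gseg$ satisfy the conclusions of Theorem~\ref{thm:op} with $\Lambda=0$, except that the convergence of $\nb$ is in $H^1_{\rm loc}(\Omega)\cap W^{1,1}(\Omega)$. It is in $H^1(\Omega)$ if also $K_2+K_4\geq c\kappa$ for some $c>0$.
\end{theorem}

If $K_2+K_4$ is of order $\kappa^2$, then \eqref{eq:K24} means $K_1,K_2,K_3\gg\kappa^3$, which covers the whole range \eqref{eq:old}. If $K_4=-K_2$, as in \cite{HP08}, then \eqref{eq:K24} is automatic. In that case the proof also applies to minimization over the larger space
\[
V=\{\nb\in L^2(\Omega;\mathbb S^2):\ \Div\nb,\ \curl\nb\in L^2\}\subset H^1_{\rm loc}(\Omega).
\]

\subsection{Optimality of the assumptions}

\begin{theorem}\label{thm:sharp}
Suppose that Assumption~\ref{ass:1} holds.
\begin{enumerate}
\item If $k_2<\frac12$, then $\limsup\kappa^{-2}\gse\leq-\frac12(1-\sqrt{2k_2})^2|\Omega|$. Asymptotic minimizers for $\gse$ satisfy $\liminf\int_\Omega|\psi|^4\geq(1-\sqrt{2k_2})^2|\Omega|$.
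\item If $k$ is finite, $k_2>\frac12$ and $1\leq b<1/\Theta_0$, then $\mathfrak e_k<\mathfrak e_\infty$.
\item If $k=\infty$, $b\geq1$ and $K_2+K_4\geq c\sqrt{\kappa\max(K_1,K_2,K_3)}$ for some $c>0$, then $\limsup\kappa^{-1}\gseg<\sqrt b\,\mathfrak e_\infty$.
\item Let $b<1$ and $\min(K_1,K_2,K_3)/\kappa^2\to\infty$. Let $(\psi,\nb)$ be an asymptotic minimizer for $\gse$, or for $\gseg$ under \eqref{eq:K24}. Then, for every measurable $D\subset\Omega$,
\[
\liminf\int_D|\psi|^2\,dx\geq\frac{1-b}2\,|D|.
\]
\end{enumerate}
\end{theorem}

Since $\gse$ is monotone in each $K_i$, the second assertion has the following consequence. For comparable constants and $1\leq b<1/\Theta_0$, the energy formula of \cite{FKP} holds \emph{if and only if} $K_i/\kappa^2\to\infty$. The fourth assertion confirms the expectation in \cite[Remark~1.7(iv)]{FKP} that the entire sample is smectic when $b<1$. We do not treat the borderline $k_2=\frac12$ or the problem $\gseg$ in the finite regime, and we do not determine the zero set of $E_k$ for finite $k$.

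At $K_2\tau^2=\kappa^2/2$ the cost of unwinding the helix equals the condensation energy. This is the analogue of the thermodynamic critical field, familiar in physics \cite{deGe,RL}. We reach it by using Bogomol'nyi's identity \cite{B} in the variable direction $\nb$, so that the director is never approximated in the bulk. Near the boundary we combine blow-up and averaging, in the spirit of \cite{FM,SS}, with De\,Giorgi's device of cutting in a layer of small energy. The general plan (half-space energy, matching bounds, then the equation for $\psi$) is that of \cite{FKP3D,FKP}. Theorem~\ref{thm:glob} also needs two estimates for unit vector fields, Lemma~\ref{lem:comp} and Proposition~\ref{prop:S}.

\section{Behavior of the director field}

We write $d(x)=\dist(x,\partial\Omega)$ and $\Omega_t=\{x\in\Omega:d(x)<t\}$, and we denote the inward unit normal by $\Nb$. For any vector field $\vb$, let
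\[
\varepsilon(\vb)=\|\Div\vb\|_2+\|\curl\vb+\tau\vb\|_2 .
\]
Constants in this section depend only on $\Omega$ and $\tau$.

\subsection{Compactness up to the boundary}

\begin{lemma}\label{lem:comp}
Every $\nb\in V$ satisfies $\int_\Omega d^{3/4}|D\nb|^2\,dx\leq C(1+\varepsilon(\nb)^2)$. If $\nb_j\in V$ and $\varepsilon(\nb_j)\to0$, then a subsequence converges in $H^1_{\rm loc}(\Omega)\cap W^{1,1}(\Omega)$ to an element of $\Ct$.
\end{lemma}

\begin{proof}
For $\vb\in H^1_{\rm loc}$ and $\phi$ Lipschitz with compact support in $\Omega$, integration by parts and density give
\begin{equation}\label{eq:divcurl}
\int\phi|D\vb|^2=\int\phi\big(|\Div\vb|^2+|\curl\vb|^2\big)-\int\nabla\phi\cdot\big((\vb\cdot\nabla)\vb-\vb\Div\vb\big).
\end{equation}
For a unit field, $(\nb\cdot\nabla)\nb=\curl\nb\times\nb=\fb\times\nb$. So when $\vb=\nb$ the last integral is bounded by $\|\nabla\phi\|_2\,\varepsilon(\nb)$. Take $\phi=(d^{3/4}-t)_+$ and let $t\to0$. Since $d^{-1/4}\in L^2(\Omega)$, the first claim follows.

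Hence $\nb_j$ is bounded in $H^1_{\rm loc}$, and a subsequence converges a.e.\ and in $L^2(\Omega)$ to a unit field $\nb_0$ with $\varepsilon(\nb_0)=0$. Then $-\Delta\nb_0=\tau^2\nb_0$, so $\nb_0$ is smooth, $|D\nb_0|=\tau$, and $\nb_0\in\Ct$. Formula \eqref{eq:divcurl} for $\nb_j-\nb_0$ gives convergence in $H^1_{\rm loc}$. Finally, the Cauchy-Schwarz inequality gives $\int_{\Omega_t}|D\nb_j|\leq Ct^{1/8}$ uniformly in $j$, which yields convergence in $W^{1,1}(\Omega)$.
\end{proof}

The $H^1$ bound in the next lemma is proved in \cite[Section~5.1]{R} when $\tau^2$ is not a Dirichlet eigenvalue of $\Omega$. That restriction is not needed.

\begin{lemma}\label{lem:dir}
For $\vb\in H^1_0(\Omega;\R^3)$ we have $\|\vb\|_{H^1}+\|\vb/d\|_2\leq C\varepsilon(\vb)$.
\end{lemma}

\begin{proof}
Since $\|D\vb\|_2^2=\|\Div\vb\|_2^2+\|\curl\vb\|_2^2$, we have $\|\vb\|_{H^1}\leq C(\varepsilon(\vb)+\|\vb\|_2)$. If $\varepsilon(\vb)=0$, the extension of $\vb$ by zero solves $\Div\vb=0$ and $\curl\vb=-\tau\vb$ in $\R^3$. It is then an $L^2$ solution of $-\Delta\vb=\tau^2\vb$ in $\R^3$, so it vanishes. By Rellich's theorem the term $\|\vb\|_2$ can therefore be dropped. Hardy's inequality bounds $\vb/d$.
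\end{proof}

\subsection{The saddle-splay term}

Let $p=6/5$, and let $\|\cdot\|_{-m}$ be the norm of $W^{-m,p}(\Omega)$. We use Ne\v cas' inequality \cite{N} (see also \cite[Section~2]{AG}), valid in bounded Lipschitz domains for every integer $m$:
\begin{equation}\label{eq:necas}
\|g\|_{-m}\leq C\big(\|g\|_{-m-1}+\|\nabla g\|_{-m-1}\big),\qquad g\in W^{-m,p}(\Omega).
\end{equation}
For $\nb_0\in\Ct$, let $T_{\nb_0}=\{\mathbf c\times\nb_0-((\mathbf c\times x)\cdot\nabla)\nb_0:\mathbf c\in\R^3\}$ be the tangent space to $\Ct$ at $\nb_0$.

\begin{lemma}\label{lem:lin}
If $\nb_0\in\Ct$ and $\vb\in H^1(\Omega;\R^3)$ is $L^2$-orthogonal to $T_{\nb_0}$, then
\begin{equation}\label{eq:lin}
\|\vb\|_p\leq C\big(\|\Div\vb\|_p+\|\curl\vb+\tau\vb\|_p+\|\nb_0\cdot\vb\|_{W^{1,p}}\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We prove \eqref{eq:lin} for all $\vb$, with $\|\vb\|_{-1}$ added on the right. After subtracting $(\nb_0\cdot\vb)\nb_0$, we may assume $\nb_0\cdot\vb=0$. Rotate the coordinates so that $\nb_0=N_\tau$. Put $\mb=\eb_3\times\nb_0$, $X=\nb_0\cdot\nabla$ and $Y=\mb\cdot\nabla$. Then
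\[
[X,Y]=0,\qquad[\partial_3,X]=\tau Y,\qquad[\partial_3,Y]=-\tau X .
\]
Write $\vb=\alpha\mb+\beta\eb_3$, $\Div\vb=f_0$ and $\curl\vb+\tau\vb=f_1\nb_0+f_2\mb+f_3\eb_3$. One computes
\begin{equation}\label{eq:sys}
f_0=Y\alpha+\partial_3\beta,\quad f_1=Y\beta-\partial_3\alpha,\quad f_2=-X\beta,\quad f_3=X\alpha+\tau\beta .
\end{equation}
Let $\sigma=\partial_3\beta$. Applying $X$ and $\partial_3$ to the first equation gives
\begin{equation}\label{eq:sys2}
2\tau Y\beta=Yf_3-\partial_3f_2-Xf_0,\qquad\partial_3\sigma=\partial_3f_0-Y\partial_3\alpha+\tau X\alpha .
\end{equation}
Set $\delta=\sum\|f_i\|_p+\|\vb\|_{-1}$. By \eqref{eq:sys} and \eqref{eq:sys2}, the derivatives $X\alpha$, $X\beta$, $Y\beta$, $\partial_3\alpha$ are $O(\delta)$ in $W^{-1,p}$. Hence $\sigma$, $\partial_3\sigma$ and $\partial_i\sigma=\partial_3\partial_i\beta$ ($i=1,2$) are $O(\delta)$ in $W^{-2,p}$. By \eqref{eq:necas}, $\sigma$ and $Y\alpha=f_0-\sigma$ are $O(\delta)$ in $W^{-1,p}$. All first derivatives of $\alpha$ and $\beta$ are now controlled in $W^{-1,p}$, and \eqref{eq:necas} gives $\|\vb\|_p\leq C\delta$.

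\emph{Step 2.} Suppose that $\vb\in L^p$ and that the right side of \eqref{eq:lin} vanishes. Then $-\Delta\vb=\tau^2\vb$, so $\vb$ is smooth. By \eqref{eq:sys} and \eqref{eq:sys2},
\[
\nabla\alpha=-\tau\beta\nb_0-\sigma\mb,\qquad\nabla\beta=\sigma\eb_3,\qquad\nabla\sigma=-\tau^2\beta\eb_3 .
\]
As $\Omega$ is connected, $(\alpha,\beta,\sigma)$ is determined by its value at one point. So these fields form a space of dimension at most three. It contains $T_{\nb_0}$, which is spanned by the three independent fields with $(\alpha,\beta)=(1,0)$, $(-\tau x_2,\sin\tau x_3)$ and $(\tau x_1,-\cos\tau x_3)$. Thus $\vb\in T_{\nb_0}$.

\emph{Step 3.} If the lemma were false, there would be $\nb_{0,j}\to\nb_0$ in $\Ct$ and $\vb_j\perp T_{\nb_{0,j}}$ with $\|\vb_j\|_p=1$, for which the right side of \eqref{eq:lin} tends to $0$. A subsequence converges weakly in $L^p$ and strongly in $W^{-1,p}$. Its limit is non-zero by Step~1, lies in $T_{\nb_0}$ by Step~2, and is orthogonal to $T_{\nb_0}$. This is a contradiction.
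\end{proof}

\begin{prop}\label{prop:S}
Every $\nb\in H^1(\Omega;\mathbb S^2)$ satisfies $\mathcal S(\nb)\geq-C\big(\varepsilon(\nb)+\varepsilon(\nb)^2\big)$.
\end{prop}

\begin{proof}
Write $\varepsilon=\varepsilon(\nb)$. Since $\mathcal S(\nb)\geq-2\varepsilon^2-2\tau^2|\Omega|$, we may assume that $\varepsilon$ is small. We may also assume $\mathcal S(\nb)\leq0$. Let $\nb_0\in\Ct$ be closest to $\nb$ in $L^2$. Then $\vb=\nb-\nb_0$ is orthogonal to $T_{\nb_0}$, and $\varepsilon(\vb)=\varepsilon$. By Lemma~\ref{lem:comp}, $M=\varepsilon+\|\vb\|_p$ tends to $0$ with $\varepsilon$, uniformly in $\nb$.

Extend $\Nb$ to a $C^1$ field on $\overline\Omega$ and put $\zb=(D\nb_0)^t\Nb$. Using $\Div\nb_0=0$ and the divergence theorem twice, we get
\[
\int_\Omega\tr(D\nb_0\,D\vb)=-\int_{\partial\Omega}\zb\cdot\vb\,ds=\int_\Omega\Div\big[(\zb\cdot\Nb)\vb+\vb\times(\Nb\times\zb)\big].
\]
The last integrand is bounded by $C(|\vb|+|\Div\vb|+|\curl\vb|)$, so the integral is $O(M)$. Also $\|\vb\|_2^2\leq CM$, because $|\vb|\leq2$. As $\mathcal S(\nb_0)=0$,
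\begin{equation}\label{eq:SM}
0\geq\mathcal S(\nb)=2\int_\Omega\tr(D\nb_0\,D\vb)+\mathcal S(\vb)\geq\|\vb\|_{H^1}^2-CM .
\end{equation}
Now $\nb_0\cdot\vb=-\frac12|\vb|^2$. The H\"older and Sobolev inequalities and \eqref{eq:SM} give
\[
\|\nb_0\cdot\vb\|_{W^{1,p}}\leq C\|\vb\|_3\|\vb\|_{H^1}\leq C\|\vb\|_p^{1/4}\|\vb\|_{H^1}^{7/4}\leq CM^{9/8}.
\]
Lemma~\ref{lem:lin} yields $M\leq C\varepsilon+CM^{9/8}$. Since $M$ is small, $M\leq C\varepsilon$, and \eqref{eq:SM} concludes the proof.
\end{proof}

\section{Preliminaries}

From now on $h=(q\tau)^{-1/2}=(\sqrt b\,\kappa)^{-1}$. Thus $h^2\kappa^2=\bb$ and $hq=(\tau h)^{-1}$.

\subsection{Localized energies}

For a Lipschitz function $\phi:\overline\Omega\to[0,1]$, set
\[
\mathcal E_\phi(\psi,\nb)=\int_\Omega\Big\{|\nabla_{q\nb}(\phi\psi)|^2+\phi^2\Big(-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+w\Big)\Big\}\,dx .
\]
In particular $\mathcal E_1=\mathcal G+\mathcal F_N^+$. Replacing $\psi$ by $\psi/\max(1,|\psi|)$ lowers $\mathcal G$ unless $|\psi|\leq1$, and the same holds for $\mathcal G_{k,\eb}$. So a minimizer $\psi$ of $\mathcal G(\cdot,\nb)$ satisfies $|\psi|\leq1$. Testing its Euler-Lagrange equation with $\phi^2\psi$ gives
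\begin{equation}\label{eq:EL}
\mathcal E_\phi(\psi,\nb)=\int_\Omega\phi^2\Big(w-\frac{\kappa^2}2|\psi|^4\Big)dx+\int_\Omega|\nabla\phi|^2|\psi|^2dx .
\end{equation}

\subsection{An identity for the current}

Let $u\in H^1\cap L^\infty$ and $\Ab\in H^1_{\rm loc}$. Put $\Pi=\nabla_\Ab u$ and $\Jb=\im(\bar u\,\Pi)$. In the sense of distributions,
\[
\curl\Jb=\im(\overline\Pi\times\Pi)-|u|^2\curl\Ab\in L^1_{\rm loc}.
\]
In a positive orthonormal frame with third vector $\eb$, we have $\eb\cdot\im(\overline\Pi\times\Pi)=2\im(\overline\Pi_1\Pi_2)$. Therefore, almost everywhere and for all unit vectors $\eb$,
\begin{equation}\label{eq:Bog}
|\Pi|^2\geq|\eb\cdot\Pi|^2-|u|^2\,\eb\cdot\curl\Ab-\eb\cdot\curl\Jb .
\end{equation}

\subsection{Gauge transformations}

If $\nb_*$ is a $C^2$ vector field near $x_0$, Taylor's formula provides a quadratic polynomial $g$ with
\begin{equation}\label{eq:gauge1}
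\nb_*(x)-\nabla g(x)=\tfrac12\curl\nb_*(x_0)\times(x-x_0)+O(|x-x_0|^2).
\end{equation}
For $\nb_*\in\Ct$ the main term is $\tau\Ab_{\nb_*(x_0)}(x-x_0)$, and the error is uniform.

If $U$ is a bounded convex open set and $\Ab\in H^1(U;\R^3)$, there is $g\in H^1(U)$ with
\begin{equation}\label{eq:gauge2}
\|\Ab-\nabla g\|_{L^2(U)}\leq C_U\|\curl\Ab\|_{L^2(U)};
\end{equation}
see \cite[Chapter~I, \S3]{GR}. By scaling, $C_{sU}=sC_U$.

\subsection{The half-space energy}

In this subsection Assumption~\ref{ass:2} holds.

\begin{lemma}\label{lem:cell}~
\begin{enumerate}
\item The limit in \eqref{eq:Ek} exists and equals the infimum over $\ell>0$. It depends on $\eb$ only through $\nu$. It is upper semicontinuous in $\nu$, and concave and non-decreasing in $k$.
\item $-C\leq E_k\leq E_\infty\leq0$ for a universal constant $C$.
\item If $k$ is finite and $E_\infty(\bb,\nu)<0$, then $E_k(\bb,\nu)<E_\infty(\bb,\nu)$.
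\end{enumerate}
\end{lemma}

\begin{proof}
(1) The energy is invariant under magnetic translations parallel to $\partial\R^3_+$, under rotations of $(u,\ab,\eb)$ about the $y_1$-axis, and under $(u,\ab,\eb)\mapsto(\bar u,-\ab,-\eb)$. It is additive over pairs with disjoint supports. As $\ell'\to\infty$, the square $\Sigma_{\ell'}$ can be filled, up to a fraction $o(1)$, with disjoint translates of any given rotation of $\Sigma_\ell$. So if $\eb$ and $\eb'$ have the same angle,
\[
\limsup_{\ell'\to\infty}\,(2\ell')^{-2}\inf_{\mathcal X_{\ell'}(\eb')}\mathcal G_{k,\eb'}\leq(2\ell)^{-2}\inf_{\mathcal X_\ell(\eb)}\mathcal G_{k,\eb}\qquad\text{for every }\ell.
\]
This proves the first two statements. For the semicontinuity, use the pair $(u,\ab-(\ab\cdot\eb')\eb')$ when $\eb'$ is close to $\eb$. Finally, $E_k$ is an infimum of non-decreasing affine functions of $k$.

(2) Only the lower bound needs a proof. Let $(u,\ab)\in\mathcal X_\ell(\eb)$ with $|u|\leq1$, and define $\Pi$ and $\Jb$ with $\Ab=\Ab_\eb+\ab$. By \eqref{eq:Bog} and $k_2\geq\frac12$,
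\[
|\Pi|^2-|u|^2+\tfrac12|u|^4+W(\ab)\geq\tfrac12\big(|u|^2-\eb\cdot\curl\ab\big)^2-\eb\cdot\curl\Jb .
\]
As $\bb\leq1$, the integrand of $\mathcal G_{k,\eb}$ is at least $-\bb\,\eb\cdot\curl\Jb$. It is also at least $|\Pi|^2-\frac12$. Given $t>0$, let $\vartheta(y_1)\in[0,1]$ be smooth, equal to $1$ near $0$ and supported in $[0,t)$. Combine the two bounds with the weights $1-\vartheta^2$ and $\vartheta^2$, and integrate by parts:
\begin{equation}\label{eq:cellB}
\mathcal G_{k,\eb}(u,\ab)\geq\int\vartheta^2|\Pi|^2-\frac t2(2\ell)^2-\bb\int\Jb\cdot\ab_0,\qquad\ab_0=-2\vartheta\vartheta'\,\eb_1\times\eb .
\end{equation}
Since $|\Jb\cdot\ab_0|\leq\vartheta^2|\Pi|^2+\vartheta'^2|u|^2$, the choice $t=1$ gives $E_k\geq-C$.

(3) Put $t=-E_\infty(\bb,\nu)$. Choose $(u_\ell,0)\in\mathcal X_\ell(\eb)$ with $|u_\ell|\leq1$ and energy $(-t+o(1))(2\ell)^2$ as $\ell\to\infty$. By \eqref{eq:cellB}, its current satisfies $\int\Jb\cdot\ab_0\geq(t/2-o(1))(2\ell)^2$. Let $\xi\in C_c^\infty(\Sigma_{\ell+1})$ equal $1$ on $\Sigma_\ell$, with $\xi$ and $\nabla\xi$ bounded uniformly in $\ell$. For $s>0$ the pair $(u_\ell,s\xi\ab_0)$ is in $\mathcal X_{\ell+1}(\eb)$, and
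\[
\mathcal G_{k,\eb}(u_\ell,s\xi\ab_0)\leq\mathcal G_{k,\eb}(u_\ell,0)-2s\int\Jb\cdot\ab_0+C_{k,t}\,s^2(2\ell+2)^2 .
\]
Thus $E_k\leq E_\infty-st+C_{k,t}s^2$, and we take $s$ small.
\end{proof}

The next lemma bounds the energy of pairs that do not have compact support. Given $R\geq1$ and $\eta\in(0,1)$, let $\omega(t)=\eta$ for $t<R$ and $\omega(t)=1$ for $t\geq R$.

\begin{lemma}\label{lem:slab}
There are $C_0=C_0(k)$ and $L=L(R,\eta)$ with the following property. Let $Z=(0,4R)\times\{y_2^2+y_3^2<L^2\}$. Let $u,\ab\in H^1(Z)$ satisfy $|u|\leq1$, $u=0$ for $y_1>2R$, $\ab\cdot\eb=0$ and $\ab/y_1\in L^2(Z)$, with $\ab=0$ if $k=\infty$. Then
\begin{multline*}
\int_Z\Big\{|\nabla_{\Ab_\eb+\ab}u|^2-\bb|u|^2+\frac\bb2|u|^4+\bb\mathbf 1_{\{y_1<R\}}W(\ab)+C_0\,\omega(y_1)\Big(|D\ab|^2+\frac{|\ab|^2}{y_1^2}\Big)\Big\}dy\\
\geq\pi L^2\big(E_k(\bb,\nu)-\eta\big).
\end{multline*}
\end{lemma}

\begin{proof}
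For $\ell$ large, choose cut-offs $\xi_0,\xi_1,\xi_2:\Sigma_\ell\to[0,1]$ with $|\nabla\xi_i|\leq C\ell^{-1/2}\leq\eta/(4R)$. We require that $\xi_1^2+\xi_2^2=1$, that $\xi_1=1$ on $\Sigma_{\ell-\sqrt\ell}$, and that $\xi_0$ has compact support and equals $1$ on the support of $\xi_1$. Let $\chi_0(y_1)$ be continuous, equal to $1$ on $[0,2R]$, affine on $[2R,3R]$, and zero beyond.

Consider a box $(0,4R)\times\Sigma_\ell\subset Z$. Since $\ab/y_1\in L^2$, the trace of $\ab$ on $\{y_1=0\}$ vanishes. With $\tilde\ab=\chi_0\xi_0\ab$ we thus have $(\xi_1u,\tilde\ab)\in\mathcal X_\ell(\eb)$, and $\tilde\ab=\ab$ wherever $\xi_1u\neq0$. From $|\nabla(\chi_0\xi_0)|\leq4\omega(y_1)/y_1$ we get
\[
W(\tilde\ab)\leq\mathbf 1_{\{y_1<R\}}W(\ab)+C_0\,\omega(y_1)\big(|D\ab|^2+y_1^{-2}|\ab|^2\big).
\]
Split the terms containing $u$ by the IMS localization formula, using $\xi_1^4+\xi_2^4\leq1$. The localization error is $O(R\ell)$, and $\xi_2u$ contributes at least $-CR\ell^{3/2}$. By Lemma~\ref{lem:cell}(1), the integral over the box is therefore at least
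\[
\mathcal G_{k,\eb}(\xi_1u,\tilde\ab)-CR\ell^{3/2}\geq(2\ell)^2(E_k-\eta/2),
\]
once $\ell=\ell(R,\eta)$ is large. The same holds for translated boxes. Disjoint boxes fill $Z$ up to a volume $CR\ell L$, on which the integrand is at least $-\frac12$. Since $E_k\leq0$, it remains to take $L$ large.
\end{proof}

\section{Upper bound for the energy}

\begin{prop}\label{prop:ub}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, $\limsup h\,\gse\leq\mathfrak e_k$. Moreover, if $\nb_*$ is a sequence of unit fields converging to $\nb_0\in\Ct$ in $C^2_{\rm loc}(\R^3)$, then
\begin{equation}\label{eq:ub2}
\limsup\,h\inf_\psi\mathcal G(\psi,\nb_*)\leq\tilde E_\infty(\nb_0).
\end{equation}
\end{prop}

\begin{proof}
Fix $\nb_0\in\Ct$ and $\eta>0$, and abbreviate $E_k(x)=E_k(\bb,\nu(x;\nb_0))$.

\emph{Step 1. A trial state near a boundary point.} Let $x_0\in\partial\Omega$. Choose positively oriented coordinates in which $x_0=0$ and $\Omega$ is locally $\{x_1>\gamma(x')\}$, where $x'=(x_2,x_3)$, $\gamma(0)=0$ and $\nabla\gamma(0)=0$. Let $\eb=\nb_0(x_0)$. By density, there are $\ell$ and a smooth pair $(u,\ab)\in\mathcal X_\ell(\eb)$ with
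\[
\mathcal G_{k,\eb}(u,\ab)\leq(2\ell)^2(E_k(x_0)+\eta).
\]
Let the pair be supported in $U=[0,T)\times\Sigma_\ell$. In this step, constants may depend on the pair.

For $z\in2\ell h\mathbb Z^2$, put $x_z=(\gamma(z),z)$ and $Y_z(x)=h^{-1}(x_1-\gamma(x'),x'-z)$. The cells $Y_z^{-1}(U)$ are disjoint. Take $r$ small and $h\leq r$, and keep the cells contained in $B=B(x_0,r)$. In each of them define
\[
\psi=e^{iqg_z}\,u\circ Y_z,\qquad\nb=\frac{\nb_0+\tau h\,\ab\circ Y_z}{|\nb_0+\tau h\,\ab\circ Y_z|},
\]
where $g_z$ is given by \eqref{eq:gauge1} for $\nb_0$ at $x_z$. Elsewhere let $(\psi,\nb)=(0,\nb_0)$, so that the energy density vanishes there. Then $\nb\in\mathcal A$.

In a cell, $hDY_z=I+O(r)$, $\det(hDY_z)=1$, $Y_z=(x-x_z)/h+O(r)$ and $\nb_0=\eb+O(r)$. Using $\ab\cdot\eb=0$, we find
\[
hq(\nb-\nabla g_z)=(\Ab_\eb+\ab)\circ Y_z+O(r),\qquad D\nb=D\nb_0+\tau(D\ab)\circ Y_z+O(r).
\]
In the finite regime it follows that $h^2w=\bb W(\ab)\circ Y_z+O(r)+o(1)$. In the rigid regime $\nb=\nb_0$ and $w=0$. So each cell has energy $h\big(\mathcal G_{k,\eb}(u,\ab)+O(r)+o(1)\big)$. The number of cells is $(2\ell h)^{-2}|B\cap\partial\Omega|(1+O(r)+o(1))$. For all sufficiently small $r$ we obtain
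\begin{equation}\label{eq:patch}
\limsup h\,\mathcal E(\psi,\nb)\leq|B\cap\partial\Omega|\,(E_k(x_0)+2\eta).
\end{equation}

\emph{Step 2. Covering the boundary.} By Lemma~\ref{lem:cell}, $E_k(x)$ is bounded and measurable. If $x_0$ is a Lebesgue point and $r$ is small, the right side of \eqref{eq:patch} is at most $\int_{B\cap\partial\Omega}(E_k+3\eta)\,ds$. By Vitali's theorem, finitely many disjoint balls of this kind cover $\partial\Omega$ up to a set of area less than $\eta$. Performing the construction in all of them gives $\limsup h\,\gse\leq\tilde E_k(\nb_0)+C\eta$. Now let $\eta\to0$ and take the infimum over $\nb_0$.

For \eqref{eq:ub2}, take $\ab=0$ and $\nb=\nb_*$, and let $g_z$ be given by \eqref{eq:gauge1} for $\nb_*$. This adds only $o(1)$ to the error in the formula for $hq(\nb-\nabla g_z)$, so the computation of $\mathcal G$ is unchanged.
\end{proof}

\section{Lower bound for the energy}

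Assumptions~\ref{ass:1} and~\ref{ass:2} hold throughout this section. Its main result does not require any minimality.

\begin{theorem}\label{thm:lb}
Let $(\psi,\nb)\in H^1(\Omega;\C)\times V$ be a sequence with $|\psi|\leq1$, $\mathcal F_N^+(\nb)=O(\kappa)$ and $\nb\to\nb_0\in\Ct$ in $W^{1,1}(\Omega)$. In the finite regime, assume that $\nb\in\mathcal A$. Then, for every $\varphi\in C^1(\overline\Omega)$ with $0<\varphi\leq1$,
\[
\liminf h\,\mathcal E_\varphi(\psi,\nb)\geq\int_{\partial\Omega}\varphi^2\,E_k\big(\bb,\nu(x;\nb_0)\big)\,ds .
\]
\end{theorem}

\subsection{The bulk energy}

Fix $b_0\in[1,b]$ with $b_0^2<2k_2$, and with $b_0>1$ if $b>1$.

\begin{lemma}\label{lem:bulk}
There are $c,C>0$ such that the following holds for large $\kappa$. If $\psi\in H^1(\Omega;\C)$, $|\psi|\leq1$, $\nb\in V$, and $\phi:\Omega\to[0,1]$ is Lipschitz with compact support, then
\[
\mathcal E_\phi(\psi,\nb)\geq\int_\Omega\phi^2\Big\{c\big(w+\kappa^2|\psi|^4\big)+(b_0-1)\kappa^2|\psi|^2\Big\}dx-C .
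\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:Bog} with $u=\phi\psi$, $\Ab=q\nb$ and $\eb=\nb(x)$. Mollifying $\nb$ shows that $\int\nb\cdot\curl\Jb=\int\Jb\cdot\curl\nb$. With $t=\nb\cdot\fb/\tau$, we get
\[
\int|\Pi|^2\geq\int\Big\{b\kappa^2(1-t)|u|^2+|\nb\cdot\Pi|^2+\tau\,\nb\cdot\Jb-\fb\cdot\Jb\Big\}.
\]
We have $|\nb\cdot\Pi|^2+\tau\,\nb\cdot\Jb\geq-\tau^2|u|^2$ and $|\fb\cdot\Jb|\leq\kappa^{-1}|\Pi|^2+\kappa|\fb|^2|u|^2$. Move the term $\kappa^{-1}|\Pi|^2$ to the left and multiply by $b_0b^{-1}(1+\kappa^{-1})^{-1}$. This gives
\[
\int|\Pi|^2\geq\int\big\{b_0\kappa^2(1-|t|)-C\kappa-\kappa|\fb|^2\big\}|u|^2,
\]
and consequently
\[
\mathcal E_\phi\geq\int\phi^2\Big\{(b_0-1)\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+w-b_0\kappa^2|t||\psi|^2-C\kappa|\psi|^2-\kappa|\fb|^2\Big\}.
\]
Fix $\theta<1$ with $b_0^2<2\theta^2k_2$, $\theta>0$. Since $w\geq K_2\tau^2t^2$, for large $\kappa$ we have
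\[
b_0\kappa^2|t||\psi|^2\leq\theta\Big(\frac{\kappa^2}2|\psi|^4+w\Big).
\]
Finally, $C\kappa|\psi|^2\leq\frac{1-\theta}4\kappa^2|\psi|^4+C'$, and $\kappa|\fb|^2\leq\frac{1-\theta}2w$ for large $\kappa$.
\end{proof}

\subsection{Splitting into bulk and surface terms}

For fixed $R\geq1$, let $\chi_1,\chi_2\geq0$ satisfy $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\leq C/(Rh)$, with $\chi_1=1$ on $\Omega_{Rh}$ and $\chi_1=0$ outside $\Omega_{2Rh}$. The IMS formula and $|\psi|\leq1$ give
\begin{equation}\label{eq:IMS}
\mathcal E_\varphi\geq\mathcal E_{\varphi\chi_1}+\mathcal E_{\varphi\chi_2}-\frac C{Rh}.
\end{equation}
Take $\varphi=1$ and $R=1$. Then $\kappa^2\int\chi_1^2|\psi|^2\leq C\kappa$, and Lemma~\ref{lem:bulk} applies to $\chi_2$. So all $(\psi,\nb)\in H^1\times V$ with $|\psi|\leq1$ satisfy
\begin{equation}\label{eq:apriori}
\mathcal E_1(\psi,\nb)\geq c\int_\Omega\big(w+\kappa^2|\psi|^4\big)dx-C\kappa .
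\end{equation}

\subsection{The surface energy: proof of Theorem~\ref{thm:lb}}

We work along a subsequence that realizes the lower limit, so we are free to extract further. Fix $\eta\in(0,1)$.

\subsubsection*{Step 1. Choice of the layer}

In the finite regime, let $\nb^\partial\in\Ct$ be a boundary datum of $\nb$, and put
\[
\vb=\nb-\nb^\partial,\qquad P=(\tau h)^{-2}\big(|D\vb|^2+|\vb|^2/d^2\big).
\]
Here $\varepsilon(\vb)^2=\varepsilon(\nb)^2=O(h)$. Lemma~\ref{lem:dir} gives $h\int_\Omega P\leq C_1$. It also shows that $\nb^\partial\to\nb_0$ in $L^1$, hence in $C^2(\overline\Omega)$ by compactness of $\Ct$. In the rigid regime, put $P=0$.

Let $m=\lceil1/\eta\rceil$. For $R=m,4m,\dots,4^{m-1}m$ the sets $\{Rh\leq d<4Rh\}$ are disjoint, so on one of them $h\int P\leq C_1\eta$. After extraction, the corresponding $R$ is the same along the sequence. Let $\omega$, $C_0$, $L$ and $Z$ be as in Lemma~\ref{lem:slab}. Then $h\int_{\Omega_{4Rh}}\omega(d/h)P\leq2C_1\eta$. On $\Omega_{4Rh}$ define
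\[
F=|\nabla_{q\nb}(\varphi\chi_1\psi)|^2+\varphi^2\Big\{\frac{\kappa^2}2\big(1-|\chi_1\psi|^2\big)^2+\mathbf 1_{\{d<Rh\}}w+C_0\,\omega(d/h)P\Big\}\geq0 .
\]
By \eqref{eq:IMS}, Lemma~\ref{lem:bulk} and $R\geq1/\eta$,
\begin{equation}\label{eq:step1}
\liminf h\,\mathcal E_\varphi\geq\liminf h\int_{\Omega_{4Rh}}F\,dx-2\bb R\int_{\partial\Omega}\varphi^2ds-C\eta,
\end{equation}
where $C$ does not depend on $\eta$.

\subsubsection*{Step 2. Averaging over cells}

Let $\operatorname{pr}$ be the nearest-point projection onto $\partial\Omega$. For $x_0\in\partial\Omega$, set
\[
Q(x_0)=\{x\in\Omega_{4Rh}:|\operatorname{pr}(x)-x_0|<Lh\}.
\]
Uniformly in $x\in\Omega_{4Rh}$, the set $\{x_0:x\in Q(x_0)\}$ has area $\pi L^2h^2(1+o(1))$. Fubini's theorem and Fatou's lemma give
\begin{equation}\label{eq:fatou}
\liminf h\int_{\Omega_{4Rh}}F\geq\frac1{\pi L^2}\int_{\partial\Omega}H\,ds,\qquad H(x_0)=\liminf\frac1h\int_{Q(x_0)}F\,dx .
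\end{equation}
In the rigid regime we also consider $I(x_0)=h^{-3}\int_{Q(x_0)}|\curl\nb+\tau\nb_0|^2$. We use the trace inequality $\int_{\Omega_t}|g|\leq Ct\|g\|_{W^{1,1}(\Omega)}$ (see \cite[Lemma~3.4]{FKP}) and the bound $\|\fb\|_2^2\leq C\kappa/\min(K_2,K_3)=o(h)$. They give
\[
\int_{\partial\Omega}I\,ds\leq CL^2\big(h^{-1}\|\fb\|_2^2+R\,\|\nb-\nb_0\|_{W^{1,1}}\big)\to0 .
\]
After extraction, $I(x_0)\to0$ for a.e.\ $x_0$.

We claim that, for a.e.\ $x_0$,
\begin{equation}\label{eq:claim}
H(x_0)\geq\pi L^2\varphi(x_0)^2\Big(E_k\big(\bb,\nu(x_0;\nb_0)\big)+2\bb R-\eta\Big).
\end{equation}
Together with \eqref{eq:step1} and \eqref{eq:fatou}, this proves the theorem on letting $\eta\to0$.

\subsubsection*{Step 3. Blow-up of the director}

Fix $x_0$ with $H(x_0)<\infty$ and, in the rigid regime, with $I(x_0)\to0$. Pass to a subsequence that realizes $H(x_0)$. Rotate the coordinates so that $\Nb(x_0)=\eb_1$, put $\eb=\nb_0(x_0)$, and write $x=x_0+hy$. Then $d(x)/h\to y_1$ and $(\operatorname{pr}(x)-x_0)/h\to(0,y_2,y_3)$, locally uniformly in $Z$. In particular, each compact subset of $Z$ eventually lies in the rescaled cell. Note that $h^{-1}F\,dx=h^2F\,dy$.

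We show that, along a subsequence, there are gauges $g_h$ and a field $\ab$ as in Lemma~\ref{lem:slab} such that
\begin{equation}\label{eq:convA}
\Ab_h:=hq\,\nb(x_0+hy)-\nabla g_h\to\Ab_\eb+\ab\quad\text{in }L^2_{\rm loc}(Z).
\end{equation}

In the rigid regime, the curl of $hq\,\nb(x_0+hy)-\Ab_\eb$ is $\tau^{-1}(\curl\nb)(x)+\eb$. It tends to $0$ in $L^2$ of the rescaled cell, because $I(x_0)\to0$. Apply \eqref{eq:gauge2} on homothetic copies of $Z$ that are compactly contained in the rescaled cells and exhaust $Z$. This gives \eqref{eq:convA} with $\ab=0$.

In the finite regime, put $\ab_h(y)=\vb(x)/(\tau h)$. Then $h^2P=|D\ab_h|^2+(h/d)^2|\ab_h|^2$, and the integral of this quantity over the rescaled cell is bounded. So a subsequence of $\ab_h$ converges, weakly in $H^1_{\rm loc}(Z)$ and strongly in $L^2_{\rm loc}(Z)$, to some $\ab\in H^1(Z)$ with $\ab/y_1\in L^2(Z)$. The constraint $|\nb|=1$ reads $\nb^\partial\cdot\ab_h=-\frac{\tau h}2|\ab_h|^2$, whence $\ab\cdot\eb=0$. Since $hq\,\nb=hq\,\nb^\partial+\ab_h$, \eqref{eq:convA} follows from \eqref{eq:gauge1} for $\nb^\partial$.

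Still in the finite regime, we have
\[
\tau^{-1}(\Div\nb)(x)=\Div\ab_h,\qquad\tau^{-1}\fb(x)=\curl\ab_h+\tau h\,\ab_h,
\]
and the bounded fields $\nb(x_0+hy)$ converge to $\eb$ locally in measure. Hence $\tau^{-1}\nb\cdot\fb$ and $\tau^{-1}\nb\times\fb$ converge weakly in $L^2_{\rm loc}(Z)$ to $\eb\cdot\curl\ab$ and $\eb\times\curl\ab$. Also $h^2\tau^2K_i\to\bb k_i$.

\subsubsection*{Step 4. Blow-up of the order parameter}

Let $u_h(y)=\varphi(x_0)^{-1}e^{-ig_h(y)}(\varphi\chi_1\psi)(x)$. These functions are uniformly bounded, and $\nabla_{\Ab_h}u_h$ is bounded in $L^2$. By \eqref{eq:convA}, $u_h$ is bounded in $H^1_{\rm loc}(Z)$. Along a subsequence, $u_h\to u$ a.e.\ and $\nabla_{\Ab_h}u_h\rightharpoonup\nabla_{\Ab_\eb+\ab}u$ in $L^2_{\rm loc}(Z)$. The limit satisfies $|u|\leq1$ and vanishes for $y_1>2R$. It belongs to $H^1(Z)$, because $\nabla_{\Ab_\eb+\ab}u$ and $\ab$ are in $L^2(Z)$.

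We have shown that $h^2F$ is a sum of squares of sequences converging weakly in $L^2_{\rm loc}(Z)$, with non-negative bounded weights that converge a.e. Lower semicontinuity on compact sets exhausting $Z$ gives
\begin{multline*}
\frac{H(x_0)}{\varphi(x_0)^2}\geq\int_Z\Big\{|\nabla_{\Ab_\eb+\ab}u|^2+\frac\bb2(1-|u|^2)^2+\bb\mathbf 1_{\{y_1<R\}}W(\ab)\\
+C_0\,\omega(y_1)\Big(|D\ab|^2+\frac{|\ab|^2}{y_1^2}\Big)\Big\}dy .
\end{multline*}
Since $\frac\bb2|Z|=2\bb R\,\pi L^2$, Lemma~\ref{lem:slab} yields \eqref{eq:claim}.\qed

\section{Proof of the main theorems}

\subsection{Proof of Theorems~\ref{thm:en}, \ref{thm:op} and~\ref{thm:glob}}

We treat the two minimization problems together.

\subsubsection*{Step 1. A priori bounds}

Write $\mathcal L=(K_2+K_4)\mathcal S(\nb)$ and $K=\min(K_1,K_2,K_3)$. In both regimes $K/\kappa\to\infty$, and $\varepsilon(\nb)^2\leq2\mathcal F_N^+(\nb)/K$. In the Dirichlet problem $\mathcal L=0$. In the other problem, Proposition~\ref{prop:S} and \eqref{eq:K24} give, uniformly in $\nb$,
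\begin{equation}\label{eq:L}
\mathcal L\geq-o(1)\big(\kappa+\mathcal F_N^+(\nb)\big).
\end{equation}
In particular, both infima are finite for large $\kappa$.

Let $(\psi,\nb)$ be an asymptotic minimizer. As $\gseg\leq\gse$, Proposition~\ref{prop:ub} gives $h\,\mathcal E(\psi,\nb)\leq\mathfrak e_k+o(1)$. With \eqref{eq:apriori} and \eqref{eq:L} we deduce
\begin{equation}\label{eq:bounds}
\int_\Omega\big(w+\kappa^2|\psi|^4\big)dx=O(\kappa),\qquad\mathcal L\geq-o(\kappa),\qquad h\,\mathcal E_1\leq\mathfrak e_k+o(1).
\end{equation}
Hence $\varepsilon(\nb)\to0$. By Lemma~\ref{lem:comp}, along a subsequence $\nb\to\nb_0\in\Ct$ in $H^1_{\rm loc}\cap W^{1,1}(\Omega)$. If $\nb\in\mathcal A$, then $\nb-\nb^\partial\to0$ in $H^1(\Omega)$ by Lemma~\ref{lem:dir}, so $\nb\to\nb_0$ in $H^1(\Omega)$. We may also assume that, as measures on $\overline\Omega$,
\[
h\,w\,dx\rightharpoonup\lambda,\qquad h\,\frac{\kappa^2}2|\psi|^4dx\rightharpoonup\mu .
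\]

\subsubsection*{Step 2. Identification of the measures}

Let $s>0$ with $sk_2>\frac12$, and abbreviate $E_{sk}=E_{sk}(\bb,\nu(\cdot\,;\nb_0))$. Theorem~\ref{thm:lb} applies to the same sequence $(\psi,\nb)$ with $K_i$ replaced by $sK_i$. By \eqref{eq:EL}, it says that
\begin{equation}\label{eq:meas}
s\lambda-\mu\geq E_{sk}\,ds(x)
\end{equation}
when tested against $\varphi^2$. By homogeneity and density, \eqref{eq:meas} is an inequality of measures.

Take $s=1$. By \eqref{eq:bounds},
\[
\tilde E_k(\nb_0)\leq(\lambda-\mu)(\overline\Omega)=\lim h\,\mathcal E_1\leq\mathfrak e_k\leq\tilde E_k(\nb_0).
\]
Thus $\nb_0\in\mathcal M_k$ and $\lambda-\mu=E_k\,ds(x)$. Moreover $\mathcal L=o(\kappa)$ and $h\,\mathcal E\to\mathfrak e_k$. The argument applies to every subsequence, so the two energy formulas hold along the full sequence.

Subtracting $\lambda-\mu=E_k\,ds(x)$ from \eqref{eq:meas}, we get, for $s_-<1<s_+$ close to $1$,
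\[
\frac{E_{s_+k}-E_k}{s_+-1}\,ds(x)\leq\lambda\leq\frac{E_k-E_{s_-k}}{1-s_-}\,ds(x).
\]
So $\lambda=\Lambda\,ds(x)$ with $\Lambda$ bounded, and letting $s_\pm\to1$ gives \eqref{eq:Lambda}. Then $\mu=(\Lambda-E_k)\,ds(x)$. Neither measure charges $\partial\widetilde D$, which proves \eqref{eq:locF} and \eqref{eq:L4}.

If $K_2+K_4\geq c\kappa$, then $\mathcal L=o(\kappa)$ implies $\mathcal S(\nb)\to0$. Hence $\|D\nb\|_2^2\to\tau^2|\Omega|=\|D\nb_0\|_2^2$, and $\nb\to\nb_0$ in $H^1(\Omega)$.

\subsubsection*{Step 3. The local energy}

Let $b>1$, so that $b_0>1$, and let $G$ be the integrand of $\mathcal G$. Fix $\varphi\in C^1(\overline\Omega;[0,1])$. Lemma~\ref{lem:bulk} and \eqref{eq:EL}, with $\phi=\varphi\chi_2$ and $R=1$, give
\[
\kappa^2\int_\Omega\varphi^2|\psi|^2\leq C\int_\Omega\varphi^2w+C\kappa^2\int_{\Omega_{2h}}\varphi^2+C_\varphi .
\]
Formula \eqref{eq:EL} with $\phi=\varphi$ gives $\int\varphi^2|\nabla_{q\nb}\psi|^2\leq2\kappa^2\int\varphi^2|\psi|^2+C_\varphi$. As $\Lambda$ is bounded,
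\begin{equation}\label{eq:TV}
\limsup h\int_\Omega\varphi^2|G|\,dx\leq C\int_{\partial\Omega}\varphi^2ds,
\end{equation}
with $C$ independent of $\varphi$. For $\varphi=1$ the same estimates show $\|\psi\|_2\|\nabla_{q\nb}\psi\|_2=O(1)$. Expanding the square in \eqref{eq:EL}, we find
\[
\Big|\int_\Omega\varphi^2\Big(G+\frac{\kappa^2}2|\psi|^4\Big)dx\Big|\leq C_\varphi\|\psi\|_2\|\nabla_{q\nb}\psi\|_2=O(1).
\]
So $hG\,dx\rightharpoonup-\mu$. By \eqref{eq:TV}, no weak limit of $h|G|\,dx$ charges $\partial\widetilde D$. Therefore $h\int_DG\,dx\to-\mu(\widetilde D)$, which is the last assertion of Theorem~\ref{thm:op}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

(1) We alternate untwisted smectic slabs with overtwisted cholesteric ones. Let $\alpha=1-\sqrt{2k_2}$. Let $\sigma$ be a $1$-periodic Lipschitz function with $\sigma'=-1$ on $(0,\alpha)$ and $\sigma'=\alpha/(1-\alpha)$ on $(\alpha,1)$. For small $r>0$, define
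\[
\nb=(\cos\theta,\sin\theta,0),\qquad\theta=\tau x_3+\tau\min(d,r)\,\sigma(x_3/r).
\]
Then $\nb\in\mathcal A$, and $D\nb$ is bounded uniformly in $r$. Where $d>r$ we have $w=K_2\tau^2\sigma'(x_3/r)^2$. Moreover, $\nb$ is locally constant on the open set $U_r=\{x\in\Omega:d>r,\ x_3/r\in(0,\alpha)+\mathbb Z\}$.

For $\phi\in C_c^\infty(U_r;[0,1])$, the function $\psi=\phi\,e^{iq\nb\cdot x}$ satisfies $\kappa^{-2}\mathcal G(\psi,\nb)\to\int(\frac12\phi^4-\phi^2)$. Let $\phi$ increase to $1$ on $U_r$, and then let $r\to0$. Since $|U_r|\to\alpha|\Omega|$ and $\int_0^1\sigma'^2=\alpha/(1-\alpha)$,
\[
\limsup\kappa^{-2}\gse\leq\Big(\frac{k_2\alpha}{1-\alpha}-\frac\alpha2\Big)|\Omega|=-\frac{\alpha^2}2|\Omega| .
\]
For an asymptotic minimizer, \eqref{eq:EL} gives $\frac{\kappa^2}2\int|\psi|^4=-\mathcal G\geq-\mathcal E$. This proves the second claim.

\medskip
(2) Let $\nb_0\in\mathcal M_\infty$. Since $\mathfrak e_\infty<0$, we have $E_\infty(\bb,\nu(x;\nb_0))<0$ on a set of positive area. Lemma~\ref{lem:cell} gives $\mathfrak e_k\leq\tilde E_k(\nb_0)<\mathfrak e_\infty$.

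\medskip
(3) Let $\nb_0\in\mathcal M_\infty$, and choose coordinates in which $\nb_0=N_\tau$. With $\mb=\eb_3\times\nb_0$, put $\zb=-(x\cdot\mb)\eb_3$ and $\nb_t=(\nb_0+t\zb)/|\nb_0+t\zb|$. As $\zb\cdot\nb_0=0$, we have $\nb_t=\nb_0+t\zb+O(t^2)$ in $C^2_{\rm loc}$. Also $\tr(D\nb_0\,D\zb)=-\tau$. So, with $\overline K=\max(K_1,K_2,K_3)$,
\[
\mathcal S(\nb_t)=-2\tau|\Omega|\,t+O(t^2),\qquad\mathcal F_N^+(\nb_t)\leq C\overline Kt^2 .
\]
Take $t=\delta\sqrt{\kappa/\overline K}$ with $\delta>0$ fixed, so that $t\to0$. By \eqref{eq:ub2},
\[
\limsup\kappa^{-1}\gseg\leq\sqrt b\,\mathfrak e_\infty+C\delta^2-c\,\tau|\Omega|\,\delta .
\]
It remains to take $\delta$ small.

\medskip
(4) We have $\mathcal E\leq o(\kappa)$ and $\mathcal G\geq-\kappa^2|\Omega|/2$. With \eqref{eq:L}, this gives $\mathcal F_N^+(\nb)=O(\kappa^2)$, and so $\varepsilon(\nb)\to0$. By Lemma~\ref{lem:comp}, every subsequence has a further subsequence along which $\curl\nb\to-\tau\nb_0$ in $L^2(\Omega)$, with $\nb_0\in\Ct$, and $|\psi|^2\rightharpoonup\rho$ weakly-$*$ in $L^\infty$. It suffices to prove that $\rho\geq(1-b)/2$ a.e.

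Adding the second variations of $\mathcal G(\cdot,\nb)$ at $\psi$ in the directions $\phi$ and $i\phi$, we get
\begin{equation}\label{eq:stab}
\int_\Omega\big\{|\nabla_{q\nb}\phi|^2+\kappa^2(2|\psi|^2-1)|\phi|^2\big\}dx\geq0\qquad\text{for all }\phi\in H^1(\Omega;\C).
\end{equation}
Let $x_0\in\Omega$ be a Lebesgue point of $\rho$, let $\eb=\nb_0(x_0)$, and let $\eta>0$. The spectrum of $-\nabla_{\Ab_\eb}^2$ in $\R^3$ starts at $1$. So there are a ball $U$ and $u\in C_c^\infty(U)$ with $\|u\|_2=1$ and $\|\nabla_{\Ab_\eb}u\|_2\leq1+\eta$.

For $x$ in a small ball $B=B(x_0,r)$, put $\delta(x)=\|\tau^{-1}(\curl\nb)(x+h\,\cdot)+\eb\|_{L^2(U)}$. Let $g$ be given by \eqref{eq:gauge2} for the field $hq\,\nb(x+hy)-\Ab_\eb(y)$. Inserting $\phi(x+hy)=e^{ig(y)}u(y)$ in \eqref{eq:stab} yields
\[
2\int_U|\psi(x+hy)|^2|u(y)|^2dy\geq1-b\big(1+\eta+C_u\,\delta(x)\big)^2 .
\]
Now average over $x\in B$. Since $\limsup|B|^{-1}\int_B\delta^2\leq C_ur^2$, we obtain
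\[
\frac2{|B|}\int_B\rho\,dx\geq1-b\,(1+\eta+C_ur)^2 .
\]
Letting $r\to0$ and then $\eta\to0$ gives $2\rho(x_0)\geq1-b$.\qed

\begin{thebibliography}{99}

\bibitem{A} Y. Almog. Thin boundary layers of chiral smectics. {\it Calc. Var. PDE} {\bf 33} (2008), 299--328.

\bibitem{AG} C. Amrouche and V. Girault. Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension. {\it Czechoslovak Math. J.} {\bf 44} (1994), 109--140.

\bibitem{BCLP} P. Bauman, M. C. Calderer, C. Liu and D. Phillips. The phase transition between chiral nematic and smectic A$^*$ liquid crystals. {\it Arch. Rational Mech. Anal.} {\bf 165} (2002), 161--186.

\bibitem{B} E. B. Bogomol'nyi. The stability of classical solutions. {\it Sov. J. Nucl. Phys.} {\bf 24} (1976), 449--454.

\bibitem{deGe} P. G. de Gennes. An analogy between superconductors and smectics A. {\it Solid State Commun.} {\bf 10} (1972), 753--756.

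\bibitem{FM} I. Fonseca and S. M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. {\it SIAM J. Math. Anal.} {\bf 23} (1992), 1081--1098.

\bibitem{FKP} S. Fournais, A. Kachmar and X.-B. Pan. Existence of surface smectic states of liquid crystals. arXiv:1602.06241 (2016). Statement numbers refer to the arXiv version.

\bibitem{FKP3D} S. Fournais, A. Kachmar and M. Persson. The ground state energy of the three dimensional Ginzburg-Landau functional. Part II: Surface regime. {\it J. Math. Pures Appl.} {\bf 99} (2013), 343--374.

\bibitem{FMP} S. Fournais, J.-P. Miqueu and X.-B. Pan. Concentration behavior and lattice structure of surface superconductivity. arXiv:1805.06010 (2018).

\bibitem{GR} V. Girault and P.-A. Raviart. {\it Finite Element Methods for Navier-Stokes Equations.} Springer (1986).

\bibitem{HP08} B. Helffer and X.-B. Pan. Reduced Landau-de Gennes functional and surface smectic state of liquid crystals. {\it J. Funct. Anal.} {\bf 255} (2008), 3008--3069.

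\bibitem{N} J. Ne\v cas. Sur les normes \'equivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercivit\'e des formes formellement positives. In {\it \'Equations aux d\'eriv\'ees partielles}, Presses de l'Universit\'e de Montr\'eal (1966), 102--128.

\bibitem{P2} X.-B. Pan. Landau-de Gennes model of liquid crystals and critical wave number. {\it Comm. Math. Phys.} {\bf 239} (2003), 343--382.

\bibitem{R} N. Raymond. Contribution to the asymptotic analysis of the Landau-de Gennes functional. {\it Adv. Differential Equations} {\bf 15} (2010), 159--180; arXiv:0812.1758.

\bibitem{RL} S. R. Renn and T. C. Lubensky. Abrikosov dislocation lattice in a model of the cholesteric-to-smectic-A transition. {\it Phys. Rev. A} {\bf 38} (1988), 2132--2147.

\bibitem{SS} E. Sandier and S. Serfaty. From the Ginzburg-Landau model to vortex lattice problems. {\it Comm. Math. Phys.} {\bf 313} (2012), 635--743.

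\end{thebibliography}
\end{document}
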